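\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand*{\mR}{{\mathbb R}}
\newcommand*{\mE}{{\mathbb E}}
\newcommand*{\id}{{\mathrm{id}}}
\newcommand*{\rd}{{\mathrm d}}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Stochastic expansions and reversed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strong approximations of driftless Stratonovich systems.
Malham and Wiese showed that, at every order, the sinh-log integrator
improves on the stochastic Taylor integrator in the leading mean-square
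error, and they computed how the gain changes when one coefficient of the
sinh-log series is perturbed. Here we give a short proof of their theorem
from elementary It\^o calculus. The Euler approximation to the flow is a
product of independent, identically distributed factors, so its law is
unchanged when it is read backwards. This observation replaces the
evaluation of moments of multiple integrals on which earlier proofs rest,
and no shuffle or Hopf algebra is needed. The same product shows exactly
when the inequalities in the theorem are strict, and extends the
comparison to every $L^p$ norm.

\smallskip\noindent
\textbf{Keywords:} stochastic expansions, sinh-log series, time reversal
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V_1,\ldots,V_d$ be smooth vector fields on $\mR^N$, let
$W=(W^1,\ldots,W^d)$ be a standard Wiener process, and consider the
Stratonovich system
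\begin{equation*}
\rd y_t=\sum_{a=1}^dV_a(y_t)\circ\rd W^a_t,\qquad y_0\in\mR^N.
\end{equation*}
To a word $w=a_1\ldots a_k$ in the letters $1,\ldots,d$, of length
$|w|=k$, we attach the operator $V_w=V_{a_1}\cdots V_{a_k}$ and the
multiple integral $J_w$, where $J_\emptyset=1$ and
$J_{wa}(t)=\int_0^tJ_w\circ\rd W^a$. The stochastic Taylor series of the
flow is
\begin{equation*}
\varphi_t=\id+\sum_{|w|\geqslant1}J_w(t)\,V_w.
\end{equation*}
Fix $n\geqslant1$. The Taylor integrator keeps the terms with
$|w|\leqslant n$. The integrator of Malham \& Wiese (2009) truncates
$\psi=F(\varphi_t)$ at the same place, obtaining $\hat\psi$, and returns
$F^{-1}(\hat\psi)$. Here
\begin{equation}\label{eq:F}
F(x)=\tfrac12(x-x^{-1})+\epsilon\,(x-1)^{n+1},\qquad\epsilon\in\mR.
\end{equation}
The coefficients of $F$ in powers of $x-1$ form their \emph{partial
sinh-log sequence}, and $F=\sinh\log$ when $\epsilon=0$. Their main
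result, Theorem~4.1, describes the \emph{mean-square excess} of the
Taylor error over the error of this integrator, at leading order, as a
quadratic in $\epsilon$.

How has this been proved so far? There are two tasks: to find the
coefficients of $\psi$, and to compare mean-squares. For the first,
Malham \& Wiese build an algebra of concatenation and shuffle operators.
For the second they prove, in their Lemma~4.3, that $\mE(J_uJ_v)$ is
unchanged when both words are reversed. This requires the expansion of
each $J_w$ in multiple It\^o integrals, and then the formula for the
expected product of two such integrals (Kloeden \& Platen 1999,
(5.2.34) and Lemma~5.7.2). The shortest proof known to us is that of
Ebrahimi-Fard, Lundervold, Malham, Munthe-Kaas \& Wiese (2012). They
settle the first task with the antipode of the convolution shuffle
algebra, and they recognize the comparison as an orthogonal splitting
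into sinh-log and cosh-log parts. We keep that splitting. For the
orthogonality, however, they quote the same Lemma~4.3. Curry,
Ebrahimi-Fard, Malham \& Wiese (2019) carry the algebraic approach over
to L\'evy processes.

In this paper we:\smallskip

(1) Prove the theorem, for all $n$ and $\epsilon$, without evaluating any
moment of a multiple integral. The first task needs only the product
rule, and the second only the reordering of independent factors.

(2) Determine when its inequalities are strict. The original statement
has three strict inequalities, each of which can in fact be an equality.
We prove each one in every case in which it is true.

(3) Show that the sinh-log comparison holds for every even convex measure
of the error.\smallskip

\noindent Section~\ref{sec:ideas} reduces the problem to three random
vectors, Section~\ref{sec:product} establishes the symmetry between them,
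and Section~\ref{sec:main} deduces the theorem. The cases of equality are
in Section~\ref{sec:strict}, and we close with some remarks in
Section~\ref{sec:conclu}. From stochastic calculus we assume only the
It\^o isometry, the Stratonovich product rule, and the relation
$Y\circ\rd Z=Y\,\rd Z+\tfrac12\rd[Y,Z]$.

\section{Principal ideas}\label{sec:ideas}
Fix $t>0$ and write $m=n+1$, $\varphi=\varphi_t$ and $J_w=J_w(t)$. We
treat $V_1,\ldots,V_d$ as free non-commuting symbols. Integrals,
expectations and limits of series in these symbols are taken coefficient
by coefficient, and $[\,\cdot\,]_m$ denotes the part of degree $m$. The
vector fields enter only when such a part is evaluated at $y_0$. Then
$V_w$ becomes the vector $V_w(y_0)\in\mR^N$, the value at $y_0$ of the
operator $V_w$ applied to the identity map. For random vectors we set
$\la Y,Z\ra=\mE(Y^{\mathrm T}Z)$ and $\|Y\|^2=\la Y,Y\ra$.

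\subsection{Inverse of the flow}
With $X_s=\sum_aW^a_sV_a$, the definition of the $J_w$ reads
\begin{equation}\label{eq:strat}
\rd\varphi_s=\varphi_s\circ\rd X_s,\qquad\varphi_0=\id.
\end{equation}
Let $\rho w$ be the word $w$ read backwards. Define linear maps on series
by $\rho V_w=V_{\rho w}$ and $\alpha V_w=(-1)^{|w|}V_{\rho w}$. Both
reverse the order of products.

\begin{lemma}[Inverse flow]\label{lem:inverse}
We have $\varphi^{-1}=\alpha\varphi=\sum_w(-1)^{|w|}J_{\rho w}V_w$.
\end{lemma}

\begin{proof}
Applying $\alpha$ to \eqref{eq:strat} gives
$\rd(\alpha\varphi_s)=-(\circ\,\rd X_s)\,(\alpha\varphi_s)$. By the
product rule $\varphi_s\,(\alpha\varphi_s)$ is constant, and so equals
$\id$.
\end{proof}

\subsection{Leading remainders}
The Taylor remainder begins with $[\varphi]_m$. Since $F(1)=0$ and
$F'(1)=1$, the compositional inverse of $F$ has the form
$F^{-1}(z)=1+z+\sum_{k\geqslant2}b_kz^k$. For $k\geqslant2$ all terms of
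$\psi^k-\hat\psi^k$ have degree greater than $m$. Hence the other
remainder, $F^{-1}(\psi)-F^{-1}(\hat\psi)$, begins with
\begin{equation*}
[\psi]_m=\tfrac12[\varphi]_m-\tfrac12[\varphi^{-1}]_m+\epsilon X_t^m.
\end{equation*}
For $w=a_1\ldots a_m$ put
$P_w=J_{a_1}\cdots J_{a_m}=W^{a_1}_t\cdots W^{a_m}_t$. By
Lemma~\ref{lem:inverse}, the values at $y_0$ of $[\varphi]_m$,
$[\varphi^{-1}]_m$ and $X_t^m$ are respectively
\begin{equation*}
A=\sum_{|w|=m}J_wV_w(y_0),\qquad
B=(-1)^m\sum_{|w|=m}J_{\rho w}V_w(y_0),\qquad
P=\sum_{|w|=m}P_wV_w(y_0).
\end{equation*}
The mean-square excess is the difference between the mean-squares of the
two leading remainders, that is,
\begin{equation}\label{eq:E}
E=\|A\|^2-\bigl\|\tfrac12(A-B)+\epsilon P\bigr\|^2.
\end{equation}

\begin{remark}
This is the quantity treated by Malham \& Wiese (2009, Section~4), who
likewise discard words of length $n+2$ or more from both remainders.
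By Brownian scaling it is a multiple of $t^{n+1}$.
\end{remark}

\begin{remark}
Lemma~\ref{lem:inverse} and its proof are classical. In algebraic
language it says that $\alpha$ is the antipode (Reutenauer 1993), and
Ebrahimi-Fard \emph{et al.} (2012) use it in that form to find the
sinh-log coefficients.
\end{remark}

\section{Euler product and its reversal}\label{sec:product}
With $Q=\tfrac12\sum_aV_a^2$, the It\^o form of \eqref{eq:strat} is
\begin{equation}\label{eq:ito}
\varphi_s=\id+\int_0^s\varphi_r\,(\rd X_r+Q\,\rd r).
\end{equation}
Take $M$ steps of size $h=t/M$, with increments
$\Delta^a_k=W^a_{kh}-W^a_{(k-1)h}$. The Euler scheme for \eqref{eq:ito}
produces
\begin{equation*}
\Pi_M=G_1G_2\cdots G_M,\qquad G_k=\id+\sum_a\Delta^a_kV_a+hQ.
\end{equation*}
Its convergence goes back to Maruyama (1955). We include the proof, which
is brief because the system is triangular.

\begin{lemma}[Euler product]\label{lem:euler}
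As $M\to\infty$, the coefficient of $V_w$ in $\Pi_M$ tends to $J_w$ in
$L^2$.
\end{lemma}

\begin{proof}
For $s\leqslant t$ let $\bar s=h\lfloor s/h\rfloor$, and let $\pi_s$ be
the product of the first $\lfloor s/h\rfloor$ factors. Then
$\pi_s=\id+\int_0^{\bar s}\pi_r\,(\rd X_r+Q\,\rd r)$, so that
\begin{equation*}
\varphi_s-\pi_s=(\varphi_s-\varphi_{\bar s})
+\int_0^{\bar s}(\varphi_r-\pi_r)\,(\rd X_r+Q\,\rd r).
\end{equation*}
Multiplication by $\rd X_r+Q\,\rd r$ raises the degree. Thus
\eqref{eq:ito}, the It\^o isometry and induction on $|w|$ show that
$J_w(s)$ is bounded in $L^2$ on $[0,t]$, and that
$\|J_w(s)-J_w(\bar s)\|=O(\sqrt h)$ uniformly there. Let $e_j$ be the
supremum of the $L^2$ norms of the coefficients of $\varphi_s-\pi_s$, over
$s\leqslant t$ and degrees at most $j$. Then $e_0=0$, and the display
gives $e_j\leqslant O(\sqrt h)+(\sqrt t+t)\,e_{j-1}$. Hence each $e_j$
tends to zero.
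\end{proof}

\begin{lemma}[Reversal]\label{lem:reversal}
The families $(J_w)_w$ and $(J_{\rho w})_w$ have the same joint law.
\end{lemma}

\begin{proof}
The map $\rho$ fixes each $G_k$, so $\rho\,\Pi_M=G_M\cdots G_2G_1$. The
factors are independent and identically distributed, so this has the same
law as $\Pi_M$. Let $M\to\infty$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:reversal} is a form of the familiar invariance of Wiener
measure under time reversal, and we do not claim it as new. Abi Jaber,
Attal \& Sotnikov (2026), for example, combine that invariance with the
inverse signature for a different purpose. Our contribution is its use in
the sinh-log theorem.
\end{remark}

\section{Sinh-log remainder is never larger}\label{sec:main}

\begin{theorem}[Malham \& Wiese 2009]\label{thm:main}
For all vector fields, data $y_0$, orders $n\geqslant1$ and
$\epsilon\in\mR$,
\begin{equation*}
E=E_0-\epsilon E_1-\epsilon^2E_2,
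\end{equation*}
where $E_0=\|\tfrac12(A+B)\|^2\geqslant0$ and $E_2=\|P\|^2\geqslant0$.
If $n$ is odd then $E_1=0$. If $n$ is even then
\begin{equation*}
E_1=\sum_{|u|=|v|=n+1}\xi(u,v)\,V_u(y_0)^{\mathrm T}V_v(y_0),
\end{equation*}
where
\begin{equation*}
\xi(u,v)=\mE\Bigl(\tfrac12(J_u+J_{\rho u})P_v
+\tfrac12(J_v+J_{\rho v})P_u\Bigr)\geqslant0.
\end{equation*}
\end{theorem}

\begin{proof}
Replacing every $J_w$ by $J_{\rho w}$ turns $A$ into $(-1)^mB$. It fixes
$P$, which involves only integrals with one letter. By
Lemma~\ref{lem:reversal}, therefore,
\begin{equation}\label{eq:law}
(A,P)\quad\text{and}\quad\bigl((-1)^mB,P\bigr)
\quad\text{have the same law}.
\end{equation}
In particular $\|A\|=\|B\|$, and the parallelogram law gives
$\|A\|^2=\|\tfrac12(A+B)\|^2+\|\tfrac12(A-B)\|^2$. Expanding the square in
\eqref{eq:E}, we obtain
\begin{equation*}
E=\bigl\|\tfrac12(A+B)\bigr\|^2-\epsilon\,\la A-B,P\ra-\epsilon^2\|P\|^2.
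\end{equation*}
Thus $E_1=\la A-B,P\ra$. If $n$ is odd then $m$ is even, and $E_1=0$ by
\eqref{eq:law}. If $n$ is even then
$A-B=\sum_{|u|=m}(J_u+J_{\rho u})V_u(y_0)$. Pairing this with $P$ and
symmetrizing in $u$ and $v$ gives the stated formula.

Finally, $P_v$ and the coefficients of $\Pi_M$ are polynomials in the
$\Delta^a_k$ with non-negative coefficients. Every monomial in independent
centred Gaussian variables has non-negative mean. Hence
$\mE(J_uP_v)\geqslant0$ for all $u$ and $v$ by Lemma~\ref{lem:euler}, and
so $\xi\geqslant0$.
\end{proof}

Since \eqref{eq:law} is an identity in law, it also controls other
measures of the error.

\begin{corollary}\label{cor:convex}
Let $\Phi\colon\mR^N\to[0,\infty)$ be even and convex, for instance
$\Phi(x)=|x|^p$ with $p\geqslant1$. For $\epsilon=0$ the leading sinh-log
and Taylor remainders satisfy
$\mE\,\Phi\bigl(\tfrac12(A-B)\bigr)\leqslant\mE\,\Phi(A)$.
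\end{corollary}

\begin{proof}
We have
$\Phi\bigl(\tfrac12(A-B)\bigr)\leqslant\tfrac12\Phi(A)+\tfrac12\Phi(B)$,
and $\mE\,\Phi(B)=\mE\,\Phi(A)$ by \eqref{eq:law}.
\end{proof}

\section{Strict inequalities}\label{sec:strict}
\subsection{Examples of equality}
The original theorem asserts $E_0>0$, $E_2>0$ and $\xi(u,v)>0$ without
qualification. Some qualification is needed, even for non-commuting
fields. On $\mR^3$ take
\begin{equation*}
V_1=\partial_{x_1}-x_2\partial_{x_3},\qquad
V_2=\partial_{x_2}+x_1\partial_{x_3}.
\end{equation*}
Then $V_{12}(y_0)=-V_{21}(y_0)=(0,0,1)^{\mathrm T}$, while $V_w(y_0)=0$
for every other word of length at least two. So $E_0=E_2=0$ for all $n$
and $y_0$. Also $\xi(111,222)=0$, by the independence of $W^1$ and $W^2$.

\subsection{Exact conditions}
For words $u$ and $v$ of length $m$, say that $v$ \emph{completes} $u$ if
the letters of $v$ can be inserted into $u$, in some order and in some
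positions, so as to form a word $a_1a_1a_2a_2\ldots a_ma_m$. For example,
every rearrangement of $u$ completes $u$.

\begin{proposition}\label{prop:strict}
For $|w|=m$ put
$c_w=\tfrac12\bigl(V_w(y_0)+(-1)^mV_{\rho w}(y_0)\bigr)$. Then:
\begin{enumerate}
\item[(a)] $E_0>0$ if and only if some $c_w$ is non-zero, and indeed
$E_0\geqslant(t^m/m!)\sum_{|w|=m}|c_w|^2$;
\item[(b)] $E_2>0$ if and only if the polynomial
$p(x)=\bigl(\sum_ax_aV_a\bigr)^m(y_0)$, $x\in\mR^d$, is not identically
zero;
\item[(c)] $\xi(u,v)>0$ if and only if one of $u$, $v$ completes the
other.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\tfrac12(A+B)=\sum_{|w|=m}J_wc_w$, so it suffices to prove
the lower bound. Replace each $J_w$ in this sum by the corresponding
coefficient of $\Pi_M$. The result is a linear combination of monomials
$\Delta^{a_1}_{k_1}\cdots\Delta^{a_j}_{k_j}$ with $k_1<\cdots<k_j$ and
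$0\leqslant j\leqslant m$, and these are mutually orthogonal. Each one
with $j=m$ has mean-square $h^m$ and coefficient $c_{a_1\ldots a_m}$. So
the result has mean-square at least $\binom Mmh^m\sum_w|c_w|^2$. Let
$M\to\infty$.

(b) We have $P=p(W_t)$, and $W_t$ has a positive density.

(c) Lemma~\ref{lem:reversal} gives $\xi(u,v)=\mE(J_uP_v)+\mE(J_vP_u)$, a
sum of non-negative terms. For $\lambda\in\mR^d$ we have
\begin{equation*}
\mE\bigl(G_k\,\mathrm e^{\lambda\cdot\Delta_k}\bigr)
=\mathrm e^{h|\lambda|^2/2}\Bigl(\id+h\sum_a\lambda_aV_a+hQ\Bigr).
\end{equation*}
Multiplying over $k$, using independence, and letting $M\to\infty$, we
find
\begin{equation}\label{eq:gen}
\mE\bigl(\varphi\,\mathrm e^{\lambda\cdot W_t}\bigr)
=\exp\Bigl(\tfrac t2\sum_a(\lambda_a+V_a)^2\Bigr).
\end{equation}
Write $v=v_1\ldots v_m$ and differentiate with respect to
$\lambda_{v_1},\ldots,\lambda_{v_m}$ at $\lambda=0$. This is permitted
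under the expectation since $J_u\in L^2$ and $W_t$ is Gaussian. It shows
that $\mE(J_uP_v)$ is a positive multiple of the coefficient of
$\lambda_{v_1}\cdots\lambda_{v_m}V_u$ in
$\bigl(\sum_a(\lambda_a+V_a)^2\bigr)^m$. The terms of this power are
obtained from the words $a_1a_1\ldots a_ma_m$ by turning each letter $a$
into either $\lambda_a$ or $V_a$. So the coefficient is positive exactly
when $v$ completes $u$.
\end{proof}

\begin{remark}
At $\lambda=0$, formula \eqref{eq:gen} is the expected signature of
Brownian motion (Fawcett 2003; Lyons \& Victoir 2004). We use it only in
part~(c).
\end{remark}

\section{Concluding remarks}\label{sec:conclu}
Why does the sinh-log series do better? Its leading remainder is the
average of $A$ and $-B$, and each of these is, up to sign, distributed as
the leading Taylor remainder. Averaging cannot increase a convex measure
of the error. The same symmetry accounts for the role of parity: reversal
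fixes the perturbation $P$, whereas for odd $n$ it changes the sign of
$A-B$, so the two are orthogonal. Like the original theorem, all our
statements concern the leading local remainder. We have not revisited the
separate discussion of global errors in Malham \& Wiese (2009,
Section~5).

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}%
\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\small
\item Abi Jaber, E., Attal, E. \& Sotnikov, D. 2026 Affine structure of
the Brownian signature. arXiv:2606.29622.

\item Curry, C., Ebrahimi-Fard, K., Malham, S.J.A. \& Wiese, A. 2019
Algebraic structures and stochastic differential equations driven by
L\'evy processes. \emph{Proc. R. Soc. A} \textbf{475}. arXiv:1601.04880.

\item Ebrahimi-Fard, K., Lundervold, A., Malham, S.J.A., Munthe-Kaas, H.
\& Wiese, A. 2012 Algebraic structure of stochastic expansions and
efficient simulation. \emph{Proc. R. Soc. A} \textbf{468}.
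arXiv:1112.5571.

\item Fawcett, T. 2003 \emph{Problems in stochastic analysis: connections
between rough paths and non-commutative harmonic analysis}. DPhil thesis,
University of Oxford.

\item Kloeden, P.E. \& Platen, E. 1999 \emph{Numerical solution of
stochastic differential equations}. Springer.

\item Lyons, T. \& Victoir, N. 2004 Cubature on Wiener space.
\emph{Proc. R. Soc. Lond. A} \textbf{460}, 169--198.

\item Malham, S.J.A. \& Wiese, A. 2009 Stochastic expansions and Hopf
algebras. \emph{Proc. R. Soc. A} \textbf{465}. arXiv:0805.2340.

\item Maruyama, G. 1955 Continuous Markov processes and stochastic
equations. \emph{Rend. Circ. Mat. Palermo} \textbf{4}, 48--90.

\item Reutenauer, C. 1993 \emph{Free Lie algebras}. Oxford University
Press.
\end{list}

\end{document}
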